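\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\co}{{\mathrm{co}H}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\tcan}{\widetilde{\mathsf{can}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Piecewise principality via total integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a comodule algebra over a Hopf algebra with bijective antipode.
Hajac, Kr\"ahmer, Matthes and Zieli\'nski proved that, given finitely many
comodule-algebra surjections $P\to P_i$ whose kernels intersect to zero,
$P$ is principal exactly when every $P_i$ is. We give a short proof of this
theorem from the definition of principality, with no fibre products and no
gluing of strong connections. Total integrals of the $P_i$'s are lifted
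arbitrarily and then combined by a product under which their failures to be
colinear multiply. The proof needs only that the product of the kernels is zero.
\end{abstract}

\maketitle

\section{Introduction}

Quantum principal bundles are often built by gluing simple pieces, and one then
needs to know that the result is again principal. For a compact group acting on a
compact Hausdorff space this is clear, because freeness can be checked on the
members of a closed invariant covering. The noncommutative counterpart is the main
result of Hajac, Kr\"ahmer, Matthes and Zieli\'nski \cite[Theorem~3.3]{hkmz}:
if surjections of comodule algebras $\pi_i:P\to P_i$, $i=1,\ldots,N$, satisfy
$\bigcap_i\ker\pi_i=0$, then $P$ is principal if and only if each $P_i$ is
principal (see Section~\ref{background} for definitions).

The purpose of this note is to give a simpler proof. The argument of \cite{hkmz}
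starts from the equivalence of principality with the existence of a unital strong
connection (cf.~\cite{bh04}). It constructs colinear splittings of surjections,
uses them to assemble a strong connection on a fibre product of two pieces out of
a first approximation and two correction terms, and then presents $P$ as an
iterated fibre product. Hajac and Wagner \cite{hw14} extended this method to
coalgebra coactions and to pullbacks with only one surjective leg, which we do not
treat. Zieli\'nski \cite{z14} found a simpler formula for the glued connection
when the Hopf algebra is cocommutative, again in terms of splittings of the
surjections.

We glue less. Principality amounts to two separate conditions: the canonical map
is surjective, and there is a total integral, that is, a unital colinear map from
the Hopf algebra to $P$. Put $J_i:=\ker\pi_i$. The cokernel $C$ of the canonical
map satisfies $C=J_iC$ for all $i$, so that $C=J_1\cdots J_NC=0$. A linear lift of
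a total integral of $P_i$ is colinear modulo $J_i$, and a suitable product of these
lifts is colinear modulo $J_1\cdots J_N=0$. Both steps use only the product of the
kernels, so Theorem~\ref{main} also covers nilpotent thickenings.

The two-condition criterion is not new. It is Schneider's theorem
\cite[Theorem~I]{s90} combined with results of Doi \cite{d85} and of Schauenburg
and Schneider \cite[Theorem~5.6]{ss05}. So that nothing is hidden in a citation, we
prove it directly, adapting the averaging procedure that Beggs and Brzezi\'nski
\cite{bb08} used for coseparable coalgebras. The map $\rho_g$ below is Doi's
retraction \cite{d85}, and our product is, up to a twist by the antipode, the
multiplication of Koppinen's smash product \cite{k95}. The step we have not met in
the literature is Lemma~\ref{product} and its use for gluing. No result from the
references is used in the proofs.

In what follows, $k$ is a field, $\otimes$ means $\otimes_k$, and
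$(H,\Delta,\varepsilon,S)$ is a Hopf algebra with $S$ bijective. Comodules are right
$H$-comodules, and we write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ and
$\Delta_V(v)=v_{(0)}\otimes v_{(1)}$, omitting summation signs. A tensor product is
always regarded as a comodule through its \emph{last} factor. Multiplication maps
are denoted by $m$.

\section{Background}\label{background}

\subsection{Principal extensions}

Let $P$ be a comodule algebra, i.e., a unital algebra with a coaction
$\Delta_P:P\to P\otimes H$ that is an algebra map, and let
$B:=P^\co=\{b\in P\mid\Delta_P(b)=b\otimes1\}$. The map
$$
\tcan:P\otimes P\longrightarrow P\otimes H,\qquad
p\otimes q\longmapsto pq_{(0)}\otimes q_{(1)},
$$
is left $P$-linear and colinear. It descends to the canonical map
$\can:P\otimes_BP\to P\otimes H$, which has the same image.

\begin{dfn}[\cite{bh04,hkmz}]
We call $P$ \emph{principal} if $\can$ is bijective and $m:B\otimes P\to P$ has a
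left $B$-linear colinear splitting.
\end{dfn}

\subsection{Total integrals}

The \emph{defect} of a linear map $f$ from a comodule $V$ to $P$ is
$$
\partial f:=(f\otimes\id)\circ\Delta_V-\Delta_P\circ f\;:\;V\longrightarrow P\otimes H.
$$
Thus $f$ is colinear if and only if $\partial f=0$, and
$\partial(f\circ u)=\partial f\circ u$ for every colinear $u:W\to V$. A linear map
$g:H\to P$ is \emph{unital} if $g(1)=1$, and a unital colinear map $H\to P$ is
called a \emph{total integral}.

\begin{lemma}\label{rho}
For any unital linear map $g:H\to P$, the map
$$
\rho_g:P\otimes H\longrightarrow P,\qquad
p\otimes h\longmapsto p_{(0)}\,g\big(S(p_{(1)})h\big),
$$
is left $B$-linear and satisfies $\rho_g\circ\Delta_P=\id$. Moreover, in the algebra
$P\otimes H$,
\begin{equation}\label{defect}
\partial\rho_g(p\otimes h)=\Delta_P(p_{(0)})\;\partial g\big(S(p_{(1)})h\big).
\end{equation}
In particular, $\rho_g$ is colinear if $g$ is a total integral.
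\end{lemma}
\begin{proof}
Left $B$-linearity is clear, and
$\rho_g(\Delta_P(p))=p_{(0)}g(S(p_{(1)})p_{(2)})=pg(1)=p$. By the definition of
$\partial g$, the right-hand side of \eqref{defect} equals
$$
p_{(0)}\,g\big(S(p_{(3)})h_{(1)}\big)\otimes p_{(1)}S(p_{(2)})h_{(2)}
-\Delta_P\big(p_{(0)}\,g(S(p_{(1)})h)\big).
$$
This is $\rho_g(p\otimes h_{(1)})\otimes h_{(2)}-\Delta_P(\rho_g(p\otimes h))$, which
is the left-hand side.
\end{proof}

\subsection{Schneider's criterion}

\begin{prop}[cf.~\cite{d85,s90,ss05}]\label{criterion}
A comodule algebra $P$ is principal if and only if $\tcan$ is surjective and $P$
admits a total integral.
\end{prop}
\begin{proof}
Let $P$ be principal, with splitting $s:P\to B\otimes P$. Then $\tcan$ is surjective.
Choose a linear map $r:P\to B$ that is the identity on $B$, and consider the
composite of colinear maps
$$
H\xrightarrow{\;\can^{-1}(1\otimes\,\cdot\,)\;}P\otimes_BP
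\xrightarrow{\;\id\otimes_Bs\;}P\otimes P
\xrightarrow{\;r\otimes\id\;}B\otimes P\xrightarrow{\;m\;}P.
$$
It sends $1$ to $m(s(1))=1$, so it is a total integral.

Conversely, let $\phi$ be a total integral, put $\rho:=\rho_\phi$, and choose a linear
map $H\to P\otimes P$, $h\mapsto h^{[1]}\otimes h^{[2]}$, such that
$\tcan(h^{[1]}\otimes h^{[2]})=1\otimes h$. Applying
$p\otimes h'\mapsto p_{(0)}\otimes p_{(1)}S(h')$ to this equation gives
\begin{equation}\label{left}
{h^{[1]}}_{(0)}h^{[2]}\otimes{h^{[1]}}_{(1)}=1\otimes S(h).
\end{equation}
For $p,q\in P$, the element
$\langle p,q\rangle:=\rho\big(p\otimes S^{-1}(q_{(1)})\big)q_{(0)}$ lies in $B$, since
the colinearity of $\rho$ yields
$$
\Delta_P\langle p,q\rangle
=\rho\big(p\otimes S^{-1}(q_{(3)})\big)q_{(0)}\otimes S^{-1}(q_{(2)})q_{(1)}
=\langle p,q\rangle\otimes1.
$$
Hence we have a left $B$-linear map
$$
s_0:P\longrightarrow B\otimes P,\qquad
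p\longmapsto\big\langle p_{(0)},{p_{(1)}}^{[1]}\big\rangle\otimes{p_{(1)}}^{[2]},
$$
and $m(s_0(p))=\rho(p_{(0)}\otimes p_{(1)})=p$ by \eqref{left}. Both requirements of
principality follow from this.

First, the composite
$$
s:P\xrightarrow{\;\Delta_P\;}P\otimes H\xrightarrow{\;s_0\otimes\id\;}
B\otimes P\otimes H\xrightarrow{\;\id\otimes\rho\;}B\otimes P
$$
consists of left $B$-linear colinear maps. As $\rho$ is left $B$-linear,
$m\circ s=\rho\circ((m\circ s_0)\otimes\id)\circ\Delta_P=\rho\circ\Delta_P=\id$.

Second, writing out $\rho$ shows that $s_0(q)=q_{(0)}\lambda(q_{(1)})$, where
$$
\lambda(h):=\phi\big(S(h_{(1)})\,S^{-1}({{h_{(2)}}^{[1]}}_{(1)})\big)\,
{{h_{(2)}}^{[1]}}_{(0)}\otimes{h_{(2)}}^{[2]}\in P\otimes P.
$$
So the map $P\otimes H\to P\otimes_BP$ induced by $p\otimes h\mapsto p\lambda(h)$ sends
$\can(p\otimes_Bq)$ to the class of $p\,s_0(q)$. Since $s_0(q)\in B\otimes P$, this
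class is $p\otimes_Bm(s_0(q))=p\otimes_Bq$. Thus $\can$ is injective, and it is
surjective by assumption.
\end{proof}

\section{Piecewise principality}

We first show that defects can be multiplied. For unital linear maps $f,g:H\to P$,
define a unital linear map
$$
f\star g:H\longrightarrow P,\qquad
h\longmapsto\rho_g\big(f(h_{(1)})\otimes h_{(2)}\big).
$$
We say that $f$ is \emph{colinear modulo} a subspace $I\subseteq P$ if
$\partial f(H)\subseteq I\otimes H$.

\begin{lemma}\label{product}
Let $I$ and $J$ be subcomodules of $P$. If $f$ is colinear modulo $I$ and $g$ is
colinear modulo $J$, then $f\star g$ is colinear modulo $IJ$.
\end{lemma}
\begin{proof}
The map $(f\otimes\id)\circ\Delta:H\to P\otimes H$ is colinear and equals
$\Delta_P\circ f+\partial f$. The coaction $\Delta_P$ is colinear too, so that
$\partial\rho_g\circ\Delta_P=\partial(\rho_g\circ\Delta_P)=\partial(\id)=0$. Therefore
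$$
\partial(f\star g)=\partial\rho_g\circ(\Delta_P\circ f+\partial f)
=\partial\rho_g\circ\partial f.
$$
Now $\partial f$ takes values in $I\otimes H$, and by \eqref{defect} the map
$\partial\rho_g$ sends $I\otimes H$ into $(I\otimes H)(J\otimes H)\subseteq IJ\otimes H$.
\end{proof}

Now take surjections of comodule algebras $\pi_i:P\to P_i$, $i=1,\ldots,N$, whose
kernels $J_i$ satisfy $J_1\cdots J_N=0$. We compare $P$ with the $P_i$'s for each of
the two conditions in Proposition~\ref{criterion}.

\smallskip
\emph{Surjectivity.} Let $C$ be the cokernel of $\tcan:P\otimes P\to P\otimes H$. It is
a left $P$-module, and the corresponding cokernel for $P_i$ is
$(P\otimes H)/(\operatorname{im}\tcan+J_i\otimes H)=C/J_iC$. If $C=0$, all these
cokernels vanish. If they all vanish, then
$$
C=J_1C=J_1J_2C=\cdots=J_1\cdots J_NC=0.
$$

\smallskip
\emph{Total integrals.} If $\phi$ is a total integral of $P$, then $\pi_i\circ\phi$ is
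one of $P_i$. Conversely, let $\phi_i$ be a total integral of $P_i$ for each $i$. Using
a basis of $H$ that contains $1$, lift $\phi_i$ to a unital linear map $g_i:H\to P$.
Since $(\pi_i\otimes\id)\circ\partial g_i=\partial\phi_i=0$, the map $g_i$ is colinear
modulo $J_i$. Products of subcomodules of $P$ are subcomodules, so by
Lemma~\ref{product} the unital map
$$
\phi:=(\cdots((g_1\star g_2)\star g_3)\cdots)\star g_N
$$
is colinear modulo $J_1\cdots J_N=0$. Hence it is a total integral of $P$.

\smallskip
Finally, as the $J_i$'s are two-sided ideals, $J_1\cdots J_N\subseteq\bigcap_iJ_i$.
With Proposition~\ref{criterion}, this completes the proof of the main result.

\begin{thm}\label{main}
Let $H$ be a Hopf algebra with bijective antipode, and let $\pi_i:P\to P_i$,
$i=1,\ldots,N$, be surjective morphisms of right $H$-comodule algebras. Suppose that
$\bigcap_{i=1}^N\ker\pi_i=0$ or, more generally, that
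$(\ker\pi_1)\cdots(\ker\pi_N)=0$. Then $P$ is principal if and only if each of
$P_1,\ldots,P_N$ is principal.
\end{thm}

Taking all the surjections to be equal, we obtain:

\begin{cor}
Let $J$ be a nilpotent ideal of $P$ that is also a subcomodule. Then $P$ is principal
if and only if $P/J$ is principal.
\end{cor}

\section{Examples}

The first example shows Lemma~\ref{product} at work, and the second shows that the
number of pieces has to be finite.

\subsection{Slices of derivations}

Let $\operatorname{char}k=0$ and let $H=k[x]$ with $x$ primitive. A locally nilpotent
derivation $D$ of a commutative algebra $P$ defines the coaction
$\Delta_P(p)=\sum_nD^np\otimes x^n/n!$. For $a\in P$, the map $f_a:x^n\mapsto a^n$ is a
total integral precisely when $Da=1$. Suppose that we only know $Da=1+u$ and $Db=1+v$.
Then the element
$$
c:=(f_a\star f_b)(x)=b+\sum_{n\geq0}\frac{(-b)^n}{n!}D^na
\qquad\text{satisfies}\qquad
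Dc=1-v\sum_{n\geq0}\frac{(-b)^n}{n!}D^nu.
$$
In particular, $Dc=1$ if $u$ and $v$ lie in $D$-stable ideals with zero product.

\subsection{Infinitely many pieces}

Let $k$ be infinite, let $H$ be the group algebra of $\mathbb Z/2=\{1,\gamma\}$, and let
$P=k[z]$ with $\Delta_P(z)=z\otimes\gamma$. The ideals $(z^2-a)$, $a\in k\setminus\{0\}$,
are subcomodules and intersect to zero. Each quotient $P/(z^2-a)$ is principal, because
$\tcan(z^{-1}\otimes z)=1\otimes\gamma$ there and $1\mapsto1$, $\gamma\mapsto z$ is a total
integral. However, $P$ is not principal, as $\tcan$ is not surjective for its quotient
$P/(z)=k$.

\end{document}
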